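\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[A short proof of two bubble collapse]{A short proof of finite time two bubble collapse \\ for the energy critical Wave Maps equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Jendrej and Krieger that $2$-co-rotational Wave Maps from $\R^{2+1}$ to $\mathbb{S}^2$ can concentrate two concentric bubbles in finite time, at frequencies $\lambda_2(t) = t^{-1}|\log t|^{\beta}$ and $\lambda_1(t) = e^{\alpha(t)}$ with $\alpha(t)\sim|\log t|^{\beta+1}$. We solve the equation outward from the axis $r=0$, with the radius as the evolution variable. One explicit correction for each bubble then suffices, and the exact solution comes from d'Alembert's formula and a contraction in a weighted supremum norm. No spectral theory, orthogonality conditions or coercivity estimates are used. The proof covers $\beta>\frac12$, which includes the original range $\beta>\frac32$, and extends to any number of bubbles.
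\end{abstract}

\maketitle

\section{Introduction}

A $k$-co-rotational Wave Map from $\R^{2+1}$ to $\mathbb{S}^2$ is determined by its polar angle $u(t,r)$. For $k=2$, the only case treated here, this angle satisfies
\begin{equation}\label{eq:WM}
-u_{tt} + u_{rr} + \frac1r u_r = \frac{f(u)}{r^2},\qquad f(u) = 2\sin(2u).
\end{equation}
The energy $\int_0^\infty\big(u_t^2+u_r^2+4r^{-2}\sin^2u\big)\,r\,dr$ is conserved, and $Q(r) = 2\arctan(r^2)$ is a static solution. By the soliton resolution theorem \cite{JL} (see also \cite{DKMM} for $k=1$), a solution which blows up splits into radiation and finitely many rescaled copies of $\pm Q$, called bubbles. For the equivariant harmonic map heat flow on the disc, only one bubble can form in finite time \cite{vdH, Sam}. Jendrej and Krieger \cite{JK} discovered that \eqref{eq:WM} behaves differently. Our purpose is to give a short, self-contained proof of their theorem, in the following slightly stronger form.

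\begin{thm}\label{thm:Main}
Let $\beta>\frac12$ and $\lambda_2(t) = t^{-1}|\log t|^{\beta}$. There exist $t_0 = t_0(\beta)>0$, a smooth function
\begin{equation}\label{eq:alpha}
\lambda_1(t) = e^{\alpha(t)},\qquad \alpha(t) = \frac{4}{\sqrt{\pi}}\cdot\frac{|\log t|^{\beta+1}}{\beta+1} + O\big(|\log t|\big),
\end{equation}
and a finite energy solution of \eqref{eq:WM} on $(0,t_0]\times(0,\infty)$,
\[
u(t,r) = Q\big(\lambda_1(t)r\big) - Q\big(\lambda_2(t)r\big) + \epsilon(t,r),
\]
such that, with $\gamma = \min(\beta,1)$,
\begin{equation}\label{eq:rate}
\big\|\nabla_{t,r}\epsilon\big\|_{L^2_{r\,dr}(r\leq t)} + \big\|r^{-1}\epsilon\big\|_{L^2_{r\,dr}(r\leq t)}\lesssim |\log t|^{\frac12-\gamma}.
\end{equation}
In particular, the left hand side tends to zero as $t\to0$.
\end{thm}

This contains Theorem 1.1 of \cite{JK}, where $\beta>\frac32$. The argument in \cite{JK} also gives bounds for derivatives along the scaling vector field $t\partial_t+r\partial_r$. These are not part of that theorem, and we neither need nor prove them. We make no claim about stability.

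\subsection{Known constructions of multi bubble solutions}
The proof in \cite{JK} builds on the method of Krieger, Schlag and Tataru \cite{KST1,KST2}. It first produces an exact solution with one bubble, by an expansion to high order followed by a fixed point argument on the distorted Fourier side. The inner bubble is then added by a second expansion to high order, which alternates wave and elliptic equations and adjusts $\lambda_1$ to meet an orthogonality condition at every stage. A second Fourier argument removes the remaining error. Krieger and Palacios \cite{KP} developed this scheme to obtain any number of bubbles, again for $\beta>\frac32$. We know of no other proof.

Two ingredients below come from these papers. One is the first elliptic correction to a moving bubble (Lemma~\ref{lem:profiles}). The other is the differential equation \eqref{eq:mod} linking the two scales. We derive both from scratch.

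Concentric bubbles which separate in infinite time have been constructed by modulation and energy methods. See \cite{J} for two bubbles and \cite{HK} for any number, in both cases with $k\geq3$.

\subsection{Further related work}
Struwe \cite{Str} showed that equivariant blow up always involves a bubble. Blow up with one bubble was established in \cite{KST1,RS,RR}. The link between the collapse and the radiation is studied in \cite{JLR} for $k=1$, and by \cite{JYZ} the radiation is never smooth when $k\geq2$.

Exchanging time and space in a one dimensional wave equation is a classical device, much used in control theory \cite{Z,SZ}. Solving from a singular hypersurface, in a class of functions which vanish there fast enough to absorb the singular coefficients, is the principle of the Fuchsian method \cite{KL,BL}. Our contribution is to apply these two ideas at the axis, with a weight which remains effective up to the light cone. We have not found them used in this way to construct bubbling solutions.

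\subsection{Notation}
The constants in $\lesssim$ and $O(\cdot)$ depend only on $\beta$, and $F\sim G$ means $F\lesssim G\lesssim F$. The number $T = T(\beta)\in(0,e^{-4}]$ is small and may be decreased finitely many times. We work with the length scales $\mu_j = 1/\lambda_j$, and write $Q_\mu = Q(r/\mu)$. We set $\Lambda = r\partial_r$, or $\Lambda = R\partial_R$ for functions of a rescaled variable $R$. The \emph{error} of a function $u$ is
\[
\cE(u) := \Lambda^2u - r^2u_{tt} - f(u),
\]
so that \eqref{eq:WM} reads $\cE(u) = 0$. We also put
\[
\eta(t) := |\log t|^{-\gamma}.
\]
On $(0,T]$ the function $\eta$ increases and $t^{-1/4}\eta(t)$ decreases.

Let $H$ be the space with norm $\|v_r\|_{L^2_{r\,dr}} + \|v/r\|_{L^2_{r\,dr}}$. By a \emph{finite energy solution} we mean a distributional solution with $(u,u_t)\in C\big((0,t_0];H\times L^2_{r\,dr}\big)$ and constant energy. Our solutions also satisfy Duhamel's formula, have bounded support, and are $O(r^2)$ at the axis locally uniformly in $t$. They are therefore solutions in the sense of the usual Cauchy theory.

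\section{Strategy of the proof}

There are three steps.
\begin{itemize}
\item We add one correction to $Q_{\mu_2}$ and obtain a function $W$ whose error is $O\big(\eta(t)(r/t)^3\big)$ in the cone $r\leq t$. We do not turn $W$ into an exact solution.
\item We add the same correction to $Q_{\mu_1}$. It grows like $r^2$, and we choose $\mu_1$ so that this growth matches the leading term $-2r^2/\mu_2^2$ of $-W$ at the axis. Joining the two pieces gives a two bubble function $U$ with
\begin{equation}\label{eq:goal}
|\cE(U)|\lesssim\eta(t)\,\big(r/t\big)^3,\qquad 0<r\leq t\leq T.
\end{equation}
\item We show that \emph{every} function which satisfies \eqref{eq:goal} and is regular at the axis is close, in the cone, to a finite energy solution.
\end{itemize}

\subsection{Comments on the third step}
The equation for $z = u-U$ contains the potential $f'(U)/r^2$. For an evolution in $t$ this is a large, time dependent potential with two scales, which is the main difficulty in \cite{JK}. But the equation is equally hyperbolic with respect to $r$, and the interior of the cone is determined by the half axis $\{r=0,\ t>0\}$. For an evolution in $r$, it is enough to know that $|f'|\leq4$. Indeed, $\Lambda^2$ multiplies $r^3$ by $9$, so the whole nonlinearity is a perturbation on functions which vanish to third order at the axis. The shape of $U$ plays no role.

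In exchange, the error must be very small at small radii. At $r = \mu_j$, the error of the bare bubble is at most of size $(\mu_j')^2$, and one correction squares this bound. That is enough for the cubic weight in \eqref{eq:goal}.

\section{The outer bubble}

Let
\[
\Phi(R) := \Lambda Q = 2\sin Q = \frac{4R^2}{1+R^4},\qquad \cL := \Lambda^2 - f'(Q) = \Lambda^2 - 4 + 2\Phi^2.
\]
Applying $\Lambda$ to $\Lambda^2Q = f(Q)$ gives $\cL\Phi = 0$. For any smooth $\mu(t)>0$ and $R = r/\mu$, we have $\partial_t[g(R)] = -(\mu'/\mu)(\Lambda g)(R)$. Hence
\begin{equation}\label{eq:Qtt}
r^2\partial_t^2Q_\mu = (\mu')^2R^2(\Phi+\Lambda\Phi) - \mu\mu''R^2\Phi.
\end{equation}
We invert $\cL$ on the two terms on the right.

\begin{lem}\label{lem:profiles}
There are smooth functions $A,B$ on $(0,\infty)$ such that
\[
\cL A = R^2(\Phi+\Lambda\Phi),\qquad \cL B = -R^2\Phi,
\]
and, for $0\leq j\leq2$,
\[
|\Lambda^jA|\lesssim\min(R^4,1),\qquad |\Lambda^jB|\lesssim\min(R^4,R^2),\qquad \big|\Lambda^j\big(B+\tfrac{\pi}{8}R^2\big)\big|\lesssim\min(R^2,1).
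\]
\end{lem}

\begin{proof}
As in \cite{JK}, take $A = R^4/(1+R^4)$. Both sides of the first equation then equal $4R^4(3-R^4)/(1+R^4)^2$, and the bounds for $A$ are clear. Next set
\[
B = -\Phi J,\qquad J(R) = \int_0^R\frac{2Q(S)-\Phi(S)}{\Phi(S)^2}\,\frac{dS}{S}.
\]
Since $\cL\Phi = 0$ and $\Lambda(2Q-\Phi) = R^2\Phi^2$, we have
\[
\cL(\Phi J) = \Phi^{-1}\Lambda\big(\Phi^2\Lambda J\big) = R^2\Phi.
\]
Near $S=0$, the function $(2Q-\Phi)/\Phi^2$ is $S^2$ times an analytic function of $S^2$. Near infinity, it is $\frac{\pi}{8}S^4$ plus $S^2$ times an analytic function of $S^{-2}$. Thus $J = O(R^2)$ for $R\leq1$ and $J = \frac{\pi}{32}R^4+O(R^2)$ for $R\geq1$. In these two ranges we have $\Phi = O(R^2)$ and $\Phi = 4R^{-2}+O(R^{-6})$, respectively. So $B = O(R^4)$ for $R\leq 1$ and $B = -\frac{\pi}{8}R^2+O(1)$ for $R\geq1$. All these remainders keep their size under powers of $\Lambda$, and the bounds follow.
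\end{proof}

For a scale $\mu(t)$, define the correction
\[
k_\mu := (\mu')^2A(r/\mu) + \mu\mu''B(r/\mu).
\]
By \eqref{eq:Qtt} and the lemma,
\begin{equation}\label{eq:k}
\Lambda^2k_\mu - f'(Q_\mu)k_\mu = r^2\partial_t^2Q_\mu.
\end{equation}

\begin{prop}\label{prop:outer}
Let $\mu_2 = t|\log t|^{-\beta}$ and $W := Q_{\mu_2}+k_{\mu_2}$. For $0<r\leq t\leq T$ we have
\begin{equation}\label{eq:outererror}
|\cE(W)|\lesssim\eta(t)\,\big(r/t\big)^3,\qquad |\nabla_{t,r}k_{\mu_2}| + r^{-1}|k_{\mu_2}|\lesssim\frac{\eta(t)}{t},
\end{equation}
as well as
\begin{equation}\label{eq:axis}
|W|\lesssim\frac{r^2}{\mu_2^2},\qquad \Big|W-\frac{2r^2}{\mu_2^2}\Big|\lesssim\frac{r^4}{\mu_2^4}.
\end{equation}
\end{prop}

\begin{proof}
Write $k = k_{\mu_2}$, $R = r/\mu_2$, $L = |\log t|$ and $b = L^{-\beta}$. Then $bR = r/t\leq1$ and
\begin{equation}\label{eq:mu2}
\mu_2' = b\Big(1+\frac{\beta}{L}\Big),\qquad \mu_2\mu_2'' = \frac{\beta b^2}{L}\Big(1+\frac{\beta+1}{L}\Big).
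\end{equation}
The operator $t\partial_t$ acts as $-\partial_L$ on functions of $L$, and as $-(1+\beta/L)\Lambda$ on functions of $R$. Lemma~\ref{lem:profiles} therefore gives, for $i+j\leq2$,
\begin{equation}\label{eq:kbound}
|t^i\partial_t^i\Lambda^jk|\lesssim b^2\min(R^4,1) + \frac{b^2}{L}\min(R^4,R^2)\lesssim\min\Big(\eta(t)\frac rt,\ \frac{r^2}{t^2}\Big).
\end{equation}
For the last inequality we used $\min(R^4,1)\leq\min(R,R^2)$ and $b+L^{-1}\leq2\eta(t)$. This proves the second bound in \eqref{eq:outererror}. By \eqref{eq:k},
\[
\cE(W) = -r^2k_{tt} - \big[f(Q_{\mu_2}+k) - f(Q_{\mu_2}) - f'(Q_{\mu_2})k\big].
\]
Hence $|\cE(W)|\lesssim r^2|k_{tt}|+k^2\lesssim\eta(t)(r/t)^3$, where we estimate $k^2$ by the product of the two bounds on the right of \eqref{eq:kbound}. Finally, \eqref{eq:axis} follows from $|k|\lesssim\min(R^4,R^2)$, $0\leq Q(R)\leq2R^2$ and $|Q(R)-2R^2|\lesssim R^4$.
\end{proof}

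\section{The modulation equation for the inner bubble}

For $r\gg\mu_1$, the correction $k_{\mu_1}$ behaves like $-\frac{\pi}{8}(\mu_1''/\mu_1)r^2$. This equals $-2r^2/\mu_2^2$ exactly when\footnote{In terms of the frequencies, \eqref{eq:mod} reads $\lambda_1''/\lambda_1 - 2(\lambda_1'/\lambda_1)^2 = -\kappa^2\lambda_2^2$, the leading order modulation equation of \cite{JK}. The January 2025 version of \cite{JK} has $4$ in place of $16/\pi$, which does not affect the statement of the theorem there. Our constant agrees with the modulation equation in \cite{KP}.}
\begin{equation}\label{eq:mod}
\boxed{\ \mu_1'' = \kappa^2\,\frac{\mu_1}{\mu_2^2},\qquad \kappa := \frac{4}{\sqrt{\pi}}.\ }
\end{equation}
This linear equation will need no later adjustment. To solve it, we use only that $\mu_2$ is smooth and positive and that
\begin{equation}\label{eq:slow}
\mu_2\to0,\qquad\mu_2'\to0,\qquad\mu_2\mu_2''\to0\qquad\text{as }t\to0.
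\end{equation}
For $\mu_2 = t|\log t|^{-\beta}$ this is clear from \eqref{eq:mu2}.

\begin{lem}\label{lem:ode}
Assume \eqref{eq:slow}. For $T$ small, \eqref{eq:mod} has a smooth positive solution on $(0,T]$ such that
\begin{equation}\label{eq:y}
\Big|\mu_2(t)\frac{\mu_1'(t)}{\mu_1(t)}-\kappa\Big|\leq\sup_{(0,t]}|\mu_2'|,
\end{equation}
and
\begin{equation}\label{eq:mu1}
\mu_1\leq\mu_2^4,\qquad |\partial_t^i\mu_1|\lesssim\mu_1\mu_2^{-i},\quad 0\leq i\leq4.
\end{equation}
\end{lem}

\begin{proof}
Choose $T$ so that $|\mu_2'|\leq\frac14$ on $(0,T]$. For $y = \mu_2\mu_1'/\mu_1$, equation \eqref{eq:mod} becomes
\[
\mu_2y' = \kappa^2-y^2+\mu_2'y.
\]
If $0<\delta\leq\frac14$ and $|\mu_2'|\leq\delta$, the right hand side is positive at $y = \kappa-\delta$ and negative at $y = \kappa+\delta$. So the solution with $y_n(T/n) = \kappa$ exists on $[T/n,T]$, and satisfies $|y_n(t)-\kappa|\leq\sup_{(0,t]}|\mu_2'|$ there. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a solution $y$ on $(0,T]$ with the same bound. Then
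\[
\mu_1(t) := \mu_2(T)^4\exp\Big(-\int_t^T\frac{y(s)}{\mu_2(s)}\,ds\Big)
\]
satisfies \eqref{eq:mod} and \eqref{eq:y}. As $y\geq1\geq4\mu_2'$, the quotient $\mu_1/\mu_2^4$ is nondecreasing. It equals $1$ at $T$, so $\mu_1\leq\mu_2^4$.

The derivative bounds for $i\leq2$ follow from \eqref{eq:y} and \eqref{eq:mod}. For $i=3,4$ we differentiate \eqref{eq:mod}, noting that \eqref{eq:slow} gives $|\partial_t^j(\mu_2^{-2})|\lesssim\mu_2^{-2-j}$ for $j\leq2$.
\end{proof}

For $\mu_2 = t|\log t|^{-\beta}$ and $\alpha = -\log\mu_1$, the bounds \eqref{eq:y} and \eqref{eq:mu2} give
\[
-\alpha'(t) = \kappa\,t^{-1}|\log t|^{\beta}+O(t^{-1}).
\]
Integrating, we obtain \eqref{eq:alpha}.

\section{Construction of the approximate two bubble solution}

We add the two corrected bubbles, with opposite signs, and remove the term $-2r^2/\mu_2^2$ which would otherwise be counted twice.

\begin{prop}\label{prop:inner}
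Let $\mu_1,\mu_2$ be as in Lemma~\ref{lem:ode}, and let $W$ be any smooth function on $0<r\leq t\leq T$ which satisfies \eqref{eq:axis}. Set
\[
w := \frac{2r^2}{\mu_2^2},\qquad h := k_{\mu_1}+w,\qquad U := Q_{\mu_1}+h-W.
\]
Then, for $0<r\leq t\leq T$,
\begin{equation}\label{eq:innererror}
|\cE(U)+\cE(W)|\lesssim r^3,\qquad |\nabla_{t,r}h|+r^{-1}|h|\lesssim1.
\end{equation}
Moreover, \eqref{eq:axis} holds with $(U,\mu_1)$ in place of $(W,\mu_2)$.
\end{prop}

\begin{proof}
Write $R = r/\mu_1$ and $Q_1 = Q_{\mu_1}$.

\medskip
{\bf Step 1}: {\it Bounds for $h$ and $U$.} Equation \eqref{eq:mod} says that $w = \frac{\pi}{8}\mu_1\mu_1''R^2$. Thus
\[
h = (\mu_1')^2A(R)+\mu_1\mu_1''\big(B(R)+\tfrac{\pi}{8}R^2\big).
\]
By \eqref{eq:mu1}, both coefficients are $O(\mu_1^2/\mu_2^2)$, and each of the first two time derivatives costs a factor $\mu_2^{-1}$. Lemma~\ref{lem:profiles} gives, for $i+j\leq2$,
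\begin{equation}\label{eq:hbound}
|\mu_2^i\partial_t^i\Lambda^jh|\lesssim\frac{\mu_1^2}{\mu_2^2}\min(R^2,1)\leq\frac{\min(r^2,\mu_1r)}{\mu_2^2}.
\end{equation}
Since $\mu_1\leq\mu_2^4$, this implies the second bound in \eqref{eq:innererror}. Together with \eqref{eq:axis}, it also gives $|U|\lesssim R^2$. Furthermore,
\[
U-2R^2 = (Q_1-2R^2)+k_{\mu_1}-(W-w) = O(R^4).
\]
This proves the last assertion of the proposition.

\medskip
{\bf Step 2}: {\it The error.} From \eqref{eq:k} and $\Lambda^2w = 4w$ we get
\[
\Lambda^2h-r^2\partial_t^2Q_1 = f'(Q_1)h+4\big(1-\cos(2Q_1)\big)w.
\]
We combine this with $\Lambda^2Q_1 = f(Q_1)$ and the addition formula
\[
f(Q_1-W) = f(Q_1)\cos(2W)-\cos(2Q_1)f(W).
\]
The result is the identity
\begin{align*}
\cE(U)+\cE(W) = {}&-r^2h_{tt}-\big[f(Q_1-W+h)-f(Q_1-W)-f'(Q_1)h\big]\\
&+f(Q_1)\big(1-\cos(2W)\big)+\big(1-\cos(2Q_1)\big)\big(4w-f(W)\big).
\end{align*}
By \eqref{eq:hbound} and \eqref{eq:axis}, the first line on the right is bounded by a constant times
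\[
r^2|h_{tt}|+|h|\big(|h|+|W|\big)\lesssim\frac{\mu_1r}{\mu_2^2}\cdot\frac{r^2}{\mu_2^2}.
\]
Since $|\sin Q_1| = \frac12\Phi(R)\lesssim R^{-1}$ and $|f(W)-4W|\lesssim W^2$, the second line is bounded by a constant times
\[
|\sin Q_1|\big(W^2+|W-w|\big)\lesssim\frac{\mu_1}{r}\cdot\frac{r^4}{\mu_2^4}.
\]
Both right hand sides equal $\mu_1\mu_2^{-4}r^3\leq r^3$.
\end{proof}

\section{Preparations for the perturbation step: solving from the axis}

We use the null coordinates $p = t+r$, $q = t-r$, in which
\begin{equation}\label{eq:conj}
\big(\Lambda^2-r^2\partial_t^2-\tfrac14\big)z = r^{3/2}(\partial_r^2-\partial_t^2)\big(\sqrt r\,z\big) = -4r^{3/2}\partial_p\partial_q\big(\sqrt r\,z\big).
\end{equation}
Let $\Omega := \{0\leq q<p\leq T\}$. This is the part of the cone $0<r\leq t$ where $t+r\leq T$. The axis is $p=q$, and the light cone is $q=0$. With zero data on the axis, d'Alembert's formula for the inverse of \eqref{eq:conj} is
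\begin{equation}\label{eq:K}
(Kg)(p,q) := \frac{1}{4\sqrt r}\iint_{q\leq q'<p'\leq p}\big(r^{-3/2}g\big)(p',q')\,dp'\,dq'.
\end{equation}
The kernel is positive, so we can bound $K$ by exhibiting a positive eigenfunction. This will be $\omega^3$, where
\[
\omega := \frac{r}{t+\sqrt{t^2-r^2}},\qquad \frac{r}{2t}\leq\omega\leq\frac rt.
\]
Let $X$ be the Banach space of continuous functions on $\Omega$ for which the norm
\[
\|g\|_X := \sup_\Omega\frac{|g|}{\eta(p)\,\omega^3}
\]
is finite. Since $t\leq p\leq2t$, the weight is comparable to the right hand side of \eqref{eq:goal}.

\begin{lem}\label{lem:K}
Let $g\in X$ and $z = Kg$. Then $z\in X$ and
\begin{equation}\label{eq:Knorm}
\|z\|_X\leq\tfrac{4}{35}\|g\|_X.
\end{equation}
The derivative $\partial_pz$ is continuous on $\Omega$, including $q=0$, and
\begin{equation}\label{eq:Keqn}
-4r^{3/2}\partial_q\partial_p\big(\sqrt r\,z\big) = g.
\end{equation}
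For $q>0$ the function $z$ is $C^1$, and
\begin{equation}\label{eq:Kgrad}
\sqrt r\,\big(|\nabla_{t,r}z|+r^{-1}|z|\big)\lesssim\|g\|_X\,\frac{\eta(q)}{\sqrt q}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\|g\|_X = 1$.

\medskip
{\bf Step 1}: {\it The eigenfunction.} Let $q>0$ and $\sigma = \sqrt{t^2-r^2}$. We compute $\Lambda\log\omega = t/\sigma$ and $\partial_t\log\omega = -1/\sigma$. Hence
\[
(\Lambda^2-r^2\partial_t^2)\log\omega = 0,\qquad(\Lambda\log\omega)^2-r^2(\partial_t\log\omega)^2 = 1,
\]
and so $(\Lambda^2-r^2\partial_t^2)\omega^3 = 9\omega^3$. By \eqref{eq:conj}, the function $\Psi = \sqrt r\,\omega^3$ satisfies
\[
-4\Psi_{pq} = \tfrac{35}{4}\,r^{-3/2}\omega^3.
\]
It is $C^2$ on the closure of the triangle in \eqref{eq:K}, and vanishes on the axis together with its gradient. The integral of $-\Psi_{pq}$ over that triangle is therefore $\Psi(p,q)$. In other words,
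\[
K(\omega^3) = \tfrac{4}{35}\,\omega^3.
\]
This extends to $q=0$ by monotone convergence. As $\eta(p')\leq\eta(p)$ on the triangle, we conclude that $|z|\leq\frac{4}{35}\eta(p)\omega^3$.

\medskip
{\bf Step 2}: {\it Continuity and derivatives.} Put $F = r^{-3/2}g$ and $\psi = \sqrt r\,z$. Then
\[
|F|\leq\eta(p)\,r^{3/2}t^{-3}\lesssim\eta(p)\,p^{-3/2}.
\]
So $F$ is integrable on $\Omega$, and extends continuously by zero to the axis $p=q>0$. It follows that $\psi$ is continuous, which completes the proof of \eqref{eq:Knorm}. It also follows that
\[
\psi_p = \frac14\int_q^pF(p,q')\,dq',\qquad\psi_q = -\frac14\int_q^pF(p',q)\,dp'.
\]
The first expression is continuous on $\Omega$ and gives \eqref{eq:Keqn}. The second is valid and continuous for $q>0$. Since $s^{-1/4}\eta(s)$ decreases, we have
\[
|\psi_p|+\frac{|\psi|}{r}\lesssim\frac{\eta(p)}{\sqrt p}\leq\frac{\eta(q)}{\sqrt q},\qquad
|\psi_q|\lesssim\frac{\eta(q)}{q^{1/4}}\int_q^\infty s^{-5/4}\,ds\lesssim\frac{\eta(q)}{\sqrt q}.
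\]
This proves \eqref{eq:Kgrad}.
\end{proof}

\section{Construction of the exact solution}

\begin{prop}\label{prop:exact}
Let $U$ be smooth on $0<r\leq t\leq T$ and satisfy \eqref{eq:goal}. Assume that $r^{-2}|U|+|\nabla_{t,r}U|$ is bounded when $t$ ranges over a compact subset of $(0,T]$. Put $t_0 = T/4$. Then \eqref{eq:WM} has a finite energy solution $u$ on $(0,t_0]\times(0,\infty)$ such that $z = u-U$ satisfies $|z|\lesssim\eta(t)(r/t)^3$ for $r\leq t$, and
\begin{equation}\label{eq:zenergy}
\big\|\nabla_{t,r}z\big\|_{L^2_{r\,dr}(r\leq t)}+\big\|r^{-1}z\big\|_{L^2_{r\,dr}(r\leq t)}\lesssim|\log t|^{\frac12-\gamma}.
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1}: {\it The solution inside the cone.} The equation $\cE(U+z) = 0$ is equivalent to
\[
\big(\Lambda^2-r^2\partial_t^2-\tfrac14\big)z = G(z),\qquad G(z) := f(U+z)-f(U)-\tfrac14z-\cE(U).
\]
By \eqref{eq:goal}, $G(0)\in X$. Since $|f'|\leq4$, we have $|G(z_1)-G(z_2)|\leq\frac{17}{4}|z_1-z_2|$ pointwise. By \eqref{eq:Knorm}, the map $z\mapsto KG(z)$ is thus a contraction on all of $X$, with constant
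\[
\frac{4}{35}\cdot\frac{17}{4} = \frac{17}{35}.
\]
Let $z$ be its fixed point. By \eqref{eq:Keqn} and \eqref{eq:conj}, $u = U+z$ solves \eqref{eq:WM} in $\Omega$. By \eqref{eq:Kgrad}, for $t\leq t_0$,
\[
\int_0^t\big(|\nabla_{t,r}z|^2+r^{-2}z^2\big)\,r\,dr\lesssim\int_0^t\eta(q)^2\,\frac{dq}{q} = \frac{|\log t|^{1-2\gamma}}{2\gamma-1}.
\]
This is \eqref{eq:zenergy}. The hypothesis $\beta>\frac12$ is needed only to make this integral converge.

\medskip
{\bf Step 2}: {\it Extension to $r>t$.} In terms of $\phi = \sqrt r\,u$, equation \eqref{eq:WM} reads
\begin{equation}\label{eq:phi}
\partial_q\partial_p\phi = N(r,\phi),\qquad N(r,\phi) := \frac{\phi}{16r^2}-\frac{f(r^{-1/2}\phi)}{4r^{3/2}}.
\end{equation}
Note that $N(r,0) = 0$ and $|\partial_\phi N|\leq2r^{-2}$. By Lemma~\ref{lem:K}, the trace $\phi(p,0)$ of the solution from Step 1 is $C^1$ on $(0,T]$. Let $\phi_0(p)$ be this trace multiplied by a smooth cutoff which equals $1$ for $p\leq T/2$ and $0$ for $p\geq3T/4$. For $0<p\leq T$ and $-T\leq q\leq0$, consider the Volterra equation
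\[
\phi(p,q) = \phi_0(p)+\int_p^T\!\!\int_q^0N\Big(\frac{p'-q'}{2},\phi(p',q')\Big)\,dq'\,dp'.
\]
On each rectangle $[\delta,T]\times[-T,0]$ we have $r\geq\delta/2$, so $N$ is uniformly Lipschitz in $\phi$. The Picard iterates converge uniformly there, the $n$-th difference being at most $C_\delta^{n+1}/(n!)^2$. We obtain a unique continuous solution for all $p\in(0,T]$. It is $C^1$, solves \eqref{eq:phi}, and vanishes for $p\geq3T/4$. We extend it by zero to $p\geq T$.

This defines $u = r^{-1/2}\phi$ for $0<t\leq t_0$ and $r\geq t$. On the light cone we have $p = 2t\leq T/2$, so the two definitions of $\phi$ agree there, and so do those of $\partial_p\phi$. Thus $\phi$ and $\partial_p\phi$ are continuous across $q=0$. It follows that \eqref{eq:phi} holds in the sense of distributions across the light cone as well.

\medskip
{\bf Step 3}: {\it The energy class.} Let $t$ range over a compact interval $I\subset(0,t_0]$. Then $u$ vanishes for $r\geq T$, it satisfies $|u|\leq C_Ir^2$, and by \eqref{eq:Kgrad}
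\[
r|\nabla_{t,r}u|^2+\frac{u^2}{r}\leq C_I\Big(1+\mathbf{1}_{r<t}\,\frac{\eta(t-r)^2}{t-r}\Big).
\]
The last term is a translate of a fixed integrable function. So the left hand side is uniformly integrable on $0<r\leq T$. As $u$ is continuous, and $C^1$ away from $r=t$, Vitali's theorem gives $(u,u_t)\in C(I;H\times L^2_{r\,dr})$.

Finally, let $(r,\theta)$ be polar coordinates on $\R^2$. Away from the axis,
\[
(\partial_t^2-\Delta_{\R^2})\big(ue^{2i\theta}\big) = r^{-2}\big(4u-f(u)\big)e^{2i\theta}.
\]
Because $|u|\leq C_Ir^2$, cutting a test function off in $r\leq\delta$ produces an error which vanishes with $\delta$. The equation therefore holds across the axis. Its right hand side is bounded on $I\times\R^2$ and has bounded support. Hence Duhamel's formula and the energy identity for the linear wave equation apply, and the latter is the conservation of the energy of $u$.
\end{proof}

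\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Take $\mu_2 = t|\log t|^{-\beta}$ and $W$ from Proposition~\ref{prop:outer}, $\mu_1 = 1/\lambda_1$ from Lemma~\ref{lem:ode}, and $U$ from Proposition~\ref{prop:inner}. We checked \eqref{eq:alpha} after Lemma~\ref{lem:ode}. Since $t^3\lesssim\eta(t)$, the error bounds in \eqref{eq:outererror} and \eqref{eq:innererror} give \eqref{eq:goal}. The other bounds in those two propositions show that $r^{-2}|U|+|\nabla_{t,r}U|$ is bounded locally in $t$. So Proposition~\ref{prop:exact} provides a finite energy solution $u$. For $r\leq t$ we have
\[
\epsilon = u-Q_{\mu_1}+Q_{\mu_2} = h-k_{\mu_2}+z.
\]
By \eqref{eq:innererror}, \eqref{eq:outererror} and \eqref{eq:zenergy}, these three terms contribute $O(t)$, $O(\eta(t))$ and $O\big(|\log t|^{\frac12-\gamma}\big)$ to the left hand side of \eqref{eq:rate}. This proves the theorem.
\end{proof}

The solution does blow up at $t=0$. Indeed, $u(t,\mu_1(t))\to\frac{\pi}{2}$ while $\mu_1(t)\to0$, so $u(t)$ has no limit in $H$.

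\begin{rem}
The argument also gives the longer bubble trees first constructed in \cite{KP}, now for every $\beta>\frac12$. By \eqref{eq:mu1}, the scale $\mu_1$ again satisfies \eqref{eq:slow}. By Proposition~\ref{prop:inner}, the pair $(U,\mu_1)$ again satisfies \eqref{eq:axis}. We may therefore apply Lemma~\ref{lem:ode} and Proposition~\ref{prop:inner} $n-1$ times, adding $O(r^3)$ to the size of the error each time, and then apply Proposition~\ref{prop:exact} once. After relabelling, this yields a finite energy solution
\[
u = \sum_{j=1}^n(-1)^{j+1}Q\big(\lambda_j(t)r\big)+\epsilon
\]
which satisfies \eqref{eq:rate}, with $t_0$ and the constants depending also on $n$. Here $\lambda_n = t^{-1}|\log t|^\beta$, and \eqref{eq:y} gives $\log\lambda_j(t) = (\kappa+o(1))\int_t^{t_0}\lambda_{j+1}(s)\,ds$ for $j<n$.
\end{rem}

\end{document}
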